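\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Pro}[The]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[The]{Definition}
\newtheorem*{Rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\s}{\mathbb{S}^1}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\A}{\mathrm{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\an}{\mathbf{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Optimal regularity of the Peierls barriers under perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and Cheng proved that the Peierls barrier $P_{\omega,f}$ of an exact area-preserving monotone twist diffeomorphism is $1/3$-H\"older in $f$ for the $C^1$ norm. We prove that it is Lipschitz for the $C^0$ norm,
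$$|P_{\omega,\tilde f}(\xi)-P_{\omega,f}(\xi)|\leq C\|\tilde f-f\|_{C^0},$$
uniformly over all rotation symbols in a bounded interval, rational ones included. We also prove that Mather's barrier function of two variables is $1/2$-H\"older in $f$, except inside the flat pieces of the $\alpha$ function, where it can be discontinuous. Both exponents are optimal. The results extend to all Tonelli Lagrangians with one and a half degrees of freedom, with no twist assumption on the time-1 map.
\end{abstract}
\maketitle

\section{Introduction}
For a monotone twist diffeomorphism $f$, the Peierls barrier $P_{\omega,f}(\xi)$ is the least extra action that a configuration of rotation symbol $\omega$ must pay in order to pass through $\xi$. Mather estimated its dependence on $\omega$ and used the estimate to destroy invariant circles \cite{M87,M88}. Mramor and Rink \cite{MR} proved, for a wider class of recurrence relations, that it depends continuously on the generating function. Chen and Cheng \cite[Theorem 4.1]{CC} obtained a modulus which is locally uniform in $\omega$:
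\begin{equation}\label{old}
|P_{\omega,\tilde f}(\xi)-P_{\omega,f}(\xi)|\leq C\|\tilde f-f\|_{C^1}^{1/3},\qquad \omega\in(\R\setminus\Q)\cup(\Q+)\cup(\Q-).
\end{equation}
We know of no later improvement. For Mather's barrier function $h_c^\infty(x,x')$, continuity in the system is known when there is a single static class (see \cite[\S7.2]{KZ}), and there are estimates for nearly integrable systems \cite{CZ}. The dependence of the weak KAM solutions of a fixed twist map on $c$ is studied in \cite{AZ,Zh}.

In this paper we determine the optimal exponents. Theorem \ref{T1} replaces $1/3$ by $1$ and $C^1$ by $C^0$ in \eqref{old}, and it includes the rational symbols. In terms of generating functions it needs no smallness assumption and gives the best constant. Theorem \ref{T2} gives the optimal exponent $1/2$ for $h_c^\infty(x,x')$. Theorem \ref{T3} extends both results to Tonelli Lagrangians.

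The proof of \eqref{old} compares periodic barriers with an error proportional to the period. We avoid this loss by joining the two generating functions by a segment and differentiating the barrier along it. The derivative compares two configurations of the \emph{same} system. They lie in one gap of a minimal periodic orbit, so their $\ell^1$ distance over a period is at most $1$, whatever the period is.

Section 2 contains the facts on minimal configurations and barriers that we need, and Section 3 contains the basic estimate. The main results and their optimality are proved in Section 4. Section 5 gives an application to invariant circles.

\subsection{Monotone twist diffeomorphisms}
Let $\s=\R/\Z$. As in \cite{CC}, $\J$ is the class of exact area-preserving $C^1$ diffeomorphisms $f$ of $\s\times\R$ with a lift $F=(F_1,F_2)$ such that $F(x+1,y)=F(x,y)+(1,0)$, $\partial_yF_1>0$, and $F_1(x,y)\to\pm\infty$ as $y\to\pm\infty$. A lift is always understood to be chosen, and rotation numbers refer to it. For $\an_K=\s\times[-K,K]$ we put
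$$\|\tilde f-f\|_{C^0(\an_K)}=\max_{j=1,2}\ \max_{\R\times[-K,K]}|\tilde F_j-F_j|.$$

\subsection{The variational principle}
Each $f\in\J$ has a $C^2$ generating function $h$, with $\partial_{12}h<0$ and
\begin{equation}\label{gen}
F(x,y)=(x',y')\iff y=-\partial_1h(x,x'),\quad y'=\partial_2h(x,x').
\end{equation}
More generally, a \emph{variational principle} will mean a continuous function $h:\R^2\to\R$ such that
\begin{itemize}
\item[(V1)] $h(x+1,x'+1)=h(x,x')$;
\item[(V2)] $h(x,x')/|x'-x|\to+\infty$ as $|x'-x|\to\infty$;
\item[(V3)] $h(x,x')+h(z,z')\leq h(x,z')+h(z,x')$ whenever $x\leq z$ and $x'\leq z'$.
\end{itemize}
The conjunction $h_1*h_2(x,x')=\min_z\,(h_1(x,z)+h_2(z,x'))$ preserves these properties. We write $h^{*n}$ for the $n$-fold conjunction of $h$.

A \emph{strip} is a set $S=\{(x,x'):s_1\leq x'-x\leq s_2\}$. For a function $g$ on $S$, let $[g]_S$ be the least value of $\lambda+\mu$ over all $\lambda,\mu\geq0$ such that
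$$|g(x,x')-g(z,z')|\leq\lambda|x-z|+\mu|x'-z'|\quad\text{on }S.$$
For $g\in C^1$ we have $[g]_S\leq\sup_S|\partial_1g|+\sup_S|\partial_2g|$. Throughout the paper an interval $[\omega_0,\omega_1]$ is fixed, and
$$\B=\{\omega_0-3\leq x'-x\leq\omega_1+3\},\qquad \B^+=\{\omega_0-4\leq x'-x\leq\omega_1+4\}.$$
Fractions $p/q$ are in lowest terms, with $q>0$.

\section{Minimal configurations and Peierls barriers}
\subsection{Minimal configurations}
We need two variants of standard lemmas. In view of the Lagrangian case we allow a periodic sequence of functions. For twist maps one may take $m=1$.

Let $S$ be a strip, and let $h_i=h_{i+m}$, $i\in\Z$, be continuous functions on $S$ satisfying (V1) and (V3) there. A finite or infinite sequence $(x_i)$ is \emph{admissible} if all the pairs $(x_i,x_{i+1})$ lie in $S$. The action of an admissible segment is $W(x)=\sum h_i(x_i,x_{i+1})$. The segment is \emph{minimal} if it has the least action among admissible segments with the same indices and endpoints. The termwise maximum $x\vee y$ and minimum $x\wedge y$ of admissible segments are admissible, and (V3) gives
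\begin{equation}\label{lattice}
W(x\vee y)+W(x\wedge y)\leq W(x)+W(y).
\end{equation}

Fix $p/q$. Let $X_k$ be the set of admissible sequences with $x_{i+kmq}=x_i+kp$, and let $W_k$ be the action over one period. We assume $X_1\neq\emptyset$. The translations $(T_{s,l}x)_i=x_{i+ms}+l$, $s,l\in\Z$, preserve $X_k$ and $W_k$.

\begin{Lem}\label{family}
There are minimizers $x^j$, $j\in\Z$, of $W_1$ on $X_1$ which are translates of one another, have only minimal segments, and satisfy
\begin{equation}\label{order}
x^j\leq x^{j+1},\qquad x^{j+q}=x^j+1,\qquad x^j_{i+m}=x_i^{j+p}.
\end{equation}
Moreover, for all $i$ and $j$,
\begin{equation}\label{gaps}
\sum_{s=0}^{q-1}\big(x^{j+1}_{i+ms}-x^j_{i+ms}\big)=1.
\end{equation}
\end{Lem}
\begin{proof}
We use a least minimizer, as in \cite{CL}. Since $X_k$ is compact modulo integers, $W_k$ has minimizers. Those with $x_{mi}\geq ip/q$ for all $i$ form a non-empty closed set which is bounded below. By \eqref{lattice} this set is stable under $\wedge$, so it has a least element $x$. If $sp+lq\geq0$, then $T_{s,l}x$ is in the same set, and hence $T_{s,l}x\geq x$.

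Taking $(s,l)=\pm(q,-p)$ gives $x\in X_1$. Thus $\min W_k=k\min W_1$. So every minimizer of $W_1$ minimizes every $W_k$, and all its segments are minimal.

Now take $k=1$ and put $x^j=T_{s,l}x$, where $sp+lq=j$. This is well defined and satisfies \eqref{order}. The sum in \eqref{gaps} equals $\sum_s(x_i^{j+sp+1}-x_i^{j+sp})$. Since $j+sp$ runs through all residues modulo $q$, it equals $x_i^q-x_i^0=1$.
\end{proof}

\begin{Lem}\label{segment}
Let $\xi\leq\xi'\leq\xi+1$ and $n=kmq$. Suppose that an admissible segment with indices $0,\dots,n$ joins $\xi$ to $\xi'+kp$. Then there are a minimal such segment $y$ and integers $j(0)\leq j(1)\leq\dots\leq j(n)\leq j(0)+q$ with
$$x_i^{j(i)}\leq y_i\leq x_i^{j(i)+1},\qquad 0\leq i\leq n.$$
If $\xi=\xi'$, then $j(n)=j(0)$.
\end{Lem}
\begin{proof}
Put $j_-=\max\{j:x_0^j\leq\xi\}$ and $j_+=\max\{j:x_0^j\leq\xi'\}$, so that $0\leq j_+-j_-\leq q$. Suppose a minimal segment $y$ satisfies $y\geq x^j$ at two indices. Replacing it by $y\vee x^j$ between them gives a minimal segment again, by \eqref{lattice} and the minimality of $x^j$. The same holds with $\leq$ and $\wedge$.

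In particular, there are minimal segments from $\xi$ to $\xi'+kp$ which are $\leq x^{j_++1}$. They form a compact set stable under $\vee$. Let $y$ be its greatest element, and put $j(i)=\max\{j\leq j_+:x_i^j\leq y_i\}$. Then $j(0)=j_-$, $j(n)=j_+$, and the displayed inequalities hold. We have $y\geq x^{j(i)}$ at the indices $i$ and $n$. By the maximality of $y$, this also holds between them. So $j(\cdot)$ is nondecreasing.
\end{proof}

When $m=1$, \eqref{order} shows that a segment $y$ lying between $x^u$ and $x^v$ has steps in the interval $[\lfloor(p-v+u)/q\rfloor,\lceil(p+v-u)/q\rceil]$. Consequently
\begin{equation}\label{steps}
|y_{i+1}-y_i-p/q|\leq2\qquad\text{if } x^u\leq y\leq x^v,\quad 0\le v-u\leq q+1 .
\end{equation}

\subsection{Peierls barriers}
Let $h$ generate $f\in\J$. We recall some facts from \cite{Ba,M87}; see also \cite[\S2]{CC}. Here minimality refers to $h$ with no constraint on the steps.

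The space of rotation symbols is $\Sy=\R\cup(\Q+)\cup(\Q-)$, ordered so that $\frac pq-<\frac pq<\frac pq+$. Let $\pi:\Sy\to\R$ be the projection, and let $\Sy^*=\Sy\setminus\Q$. Denote by $\M_{\omega,h}$ the set of minimal configurations of rotation number $\pi(\omega)$. For $\omega=\frac pq$, $\frac pq+$, $\frac pq-$ one requires in addition that $x_{i+q}-x_i$ be $=p$, $\geq p$, $\leq p$ respectively. This set is totally ordered, and its elements satisfy $|x_{i+1}-x_i-\pi(\omega)|<1$. The set $\A_{\omega,h}=\{x_0:x\in\M_{\omega,h}\}$ is closed.

The Peierls barrier $P_{\omega,f}=P_{\omega,h}$ is zero on $\A_{\omega,h}$. For any other $\xi$, let $x^\pm$ be the neighbouring elements of $\M_{\omega,h}$ with $x_0^-<\xi<x_0^+$. Then
$$P_{\omega,h}(\xi)=\min\Big\{\sum_{i\in I}\big(h(y_i,y_{i+1})-h(x_i^-,x_{i+1}^-)\big):\ x^-\leq y\leq x^+,\ y_0=\xi\Big\}.$$
Here $I=\Z$ if $\omega\in\Sy^*$. If $\omega=p/q$, then $I=\{0,\dots,q-1\}$ and $y_{i+q}=y_i+p$. In both cases $\sum_I(x_i^+-x_i^-)\leq1$. For rational symbols one has \cite[Lemma 4.3]{CC}
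\begin{equation}\label{Prat}
P_{p/q,h}(\xi)=h^{*q}(\xi,\xi+p)-\min_zh^{*q}(z,z+p).
\end{equation}
We take \eqref{Prat} as the definition of $P_{p/q,h}$ for a general variational principle.

\begin{Pro}[Mather]\label{Mather}
Let $f\in\J$ and $\omega\in\Sy^*$. Let $r_n\neq\pi(\omega)$ be rationals tending to $\pi(\omega)$, from the right if $\omega\in\Q+$ and from the left if $\omega\in\Q-$. Then $P_{r_n,f}(\xi)\to P_{\omega,f}(\xi)$.
\end{Pro}
This follows from \cite[Theorem 7.1]{M87} and \cite[Theorem 2.2]{M88}; see \cite[Proposition 2.6 and Corollary 2.7]{CC}. Mather assumes global upper bounds on $\partial_{11}h$ and $\partial_{22}h$. This is no restriction, since only a compact annulus is involved and $f$ can be modified outside it \cite[\S1.1]{CC}.

\subsection{The barrier function of two variables}
We use the following basic facts of discrete weak KAM theory \cite[Chapters 1 and 2]{Za}. Let $h$ be a variational principle and $c\in\R$. There is a unique number $\alpha(c)$ for which
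$$U(x')=\min_x\big(U(x)+h(x,x')\big)+\alpha(c),\qquad U(x+1)=U(x)+c,\qquad U(0)=0$$
has a continuous solution. We call such a $U$ a \emph{$c$-solution}. The function $\alpha$ is convex and superlinear. The barrier function
$$h_c^\infty(x,x')=\liminf_{n\to\infty}\ \min_{l\in\Z}\big(h^{*n}(x,x'+l)-c(x'+l-x)+n\alpha(c)\big)$$
is finite, continuous and periodic in each variable, and $\min_xh_c^\infty(x,x)=0$. For each $x$, the function $x'\mapsto cx'+h_c^\infty(x,x')-h_c^\infty(x,0)$ is a $c$-solution.

We call $h$ \emph{regular} if $\alpha$ is $C^1$. Generating functions of maps in $\J$ are regular, and so are the time-1 actions of Tonelli Lagrangians on the circle (\cite{M90}; see also \cite{AZ} and \cite[\S10]{Be}). For regular $h$ and $\omega\in\Sy^*$, let $c(\omega)$ be the smallest solution of $\alpha'(c)=\pi(\omega)$ if $\omega\in\Q-$, and the largest one otherwise. For irrational $\omega$ the solution is unique \cite{M90}. Thus the classes $c(\omega)$ are exactly those which are not interior to a flat piece of $\alpha$.

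Two symmetries will be useful. The function $h^\vee(x,x')=h(-x',-x)$ has the same $\alpha$ as $h$, and its barrier is $h_c^\infty(-x',-x)$. The $\alpha$ function of $h(-x,-x')$ is $\alpha(-c)$.

Given a $c$-solution $U$, put
$$D(x,x')=U(x)+h(x,x')+\alpha(c)-U(x')\geq0,\qquad \Sigma(x')=\min\{x:D(x,x')=0\}.$$
Then $D$ satisfies (V1) and (V3). Hence $\Sigma$ is nondecreasing and $\Sigma(x+1)=\Sigma(x)+1$. Comparing $D$ with the nonnegative function defined in the same way by a $c'$-solution, we get
\begin{equation}\label{dual}
\sum_{i=0}^{n-1}D(x_i,x_{i+1})\geq(c'-c)(x_n-x_0)-n\big(\alpha(c')-\alpha(c)\big)-C,
\end{equation}
where $C$ is independent of $n$ and of the segment.

\begin{Lem}\label{rot}
If $h$ is regular, then $|x-\Sigma^n(x)-n\alpha'(c)|\leq1$ for all $x$ and $n$. If also $\alpha'(c)>p/q$, then $\Sigma^q(x)+p<x$ for all $x$.
\end{Lem}
\begin{proof}
Apply \eqref{dual} to $(\Sigma^nx,\dots,\Sigma x,x)$ and let $n\to\infty$. Letting $c'\to c$ from both sides, we obtain $(x-\Sigma^nx)/n\to\alpha'(c)$. If $x-\Sigma^nx\leq l$ for an integer $l$, iteration gives $n\alpha'(c)\leq l$. The same holds with $\geq$. Both claims follow.
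\end{proof}

\section{Perturbation of conjunctions}
\begin{defn}\label{close}
Two variational principles $h,\tilde h$ are \emph{$\delta$-close} if there are a strip $S$ and continuous functions $h_i,\tilde h_i$ on $S$, $0\leq i<m$, satisfying (V1) and (V3), such that:
\begin{enumerate}
\item $\sum_{i=0}^{m-1}[\tilde h_i-h_i]_S\leq\delta$;
\item $h(x_0,x_m)\leq\sum_{i=0}^{m-1}h_i(x_i,x_{i+1})$ for all admissible segments, and each pair $(x_0,x_m)\in\B$ is joined by an admissible segment giving equality;
\item the same holds for $\tilde h$ and the $\tilde h_i$.
\end{enumerate}
\end{defn}
Taking $m=1$ and $S=\B$, we see that $h,\tilde h$ are $\delta$-close whenever $[\tilde h-h]_\B\leq\delta$.

For $r=p/q$ and $k\geq1$, define
$$Q_h(\xi,\xi')=h^{*kq}(\xi,\xi'+kp)-k\min_zh^{*q}(z,z+p).$$
A term by term comparison of $Q_h$ and $Q_{\tilde h}$ would lose a factor $kq$. The next estimate is the basis of all our results.

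\begin{Pro}\label{key}
Let $h,\tilde h$ be $\delta$-close, $r=p/q\in[\omega_0-1,\omega_1+1]$ and $\xi\leq\xi'\leq\xi+1$. Then
$$|P_{r,\tilde h}(\xi)-P_{r,h}(\xi)|\leq\frac\delta2,\qquad |Q_{\tilde h}(\xi,\xi')-Q_h(\xi,\xi')|\leq\frac\delta2(k+q).$$
\end{Pro}
\begin{proof}
\textbf{Step 1.} Extend $h_i$ and $\tilde h_i$ periodically in $i$. Put $g_i=\tilde h_i-h_i$ and $h_i^t=h_i+tg_i$ for $0\leq t\leq1$. The functions $h_i^t$ satisfy (V1) and (V3) on $S$. For these functions, let $A(t)$ be the least action of an admissible segment of $kmq$ steps from $\xi$ to $\xi'+kp$, and let $B(t)=\min_{X_1}W_1$.

Apply Lemmas \ref{family} and \ref{segment} to $h$ itself, with $m=1$, on a strip wide enough to contain minimizers for both terms of $Q_h(\xi,\xi')$. By \eqref{steps}, both minima are attained at segments whose consecutive pairs lie in $\B$. The same is true for $\tilde h$. By Definition \ref{close}, the sets defining $A$ and $B$ are therefore non-empty, and
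$$A(0)-kB(0)=Q_h(\xi,\xi'),\qquad A(1)-kB(1)=Q_{\tilde h}(\xi,\xi').$$

\textbf{Step 2.} The functions $A$ and $B$ are minima of affine functions with bounded slopes, so they are Lipschitz. Fix $t\in(0,1)$ at which both are differentiable. Let $x^j$, $y$ and $j(\cdot)$ be given by Lemmas \ref{family} and \ref{segment} for $(h_i^t)$. An affine function which touches $A$ or $B$ from above at $t$ has the same derivative there. Hence
$$A'(t)=\sum_{i=0}^{kmq-1}g_i(y_i,y_{i+1}),\qquad B'(t)=\sum_{i=0}^{mq-1}g_i(x_i^j,x_{i+1}^j)\quad\text{for every }j.$$

Split the first sum into $k$ sums $G_\nu$ over the blocks $\nu mq\leq i<(\nu+1)mq$. Fix $\nu$, and put $u=j(\nu mq)$ and $v=j((\nu+1)mq)+1$. On this block, including its right endpoint, we have $x^u\leq y\leq x^v$. Write $[g_i]_S=\lambda_i+\mu_i$ as in the definition of $[\,\cdot\,]_S$. Comparing $y$ once with $x^u$ and once with $x^v$, and using \eqref{gaps}, we obtain
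$$2|G_\nu-B'(t)|\leq\sum_{i=\nu mq}^{(\nu+1)mq-1}\Big(\lambda_i(x_i^v-x_i^u)+\mu_i(x_{i+1}^v-x_{i+1}^u)\Big)\leq\delta(v-u).$$
Summation over $\nu$ gives
$$|A'(t)-kB'(t)|\leq\frac\delta2\big(k+j(kmq)-j(0)\big).$$
The right side is at most $\frac\delta2(k+q)$, and it equals $\frac\delta2$ when $k=1$ and $\xi=\xi'$. Integration over $t\in[0,1]$ proves both estimates.
\end{proof}

\section{Main results}
\subsection{Monotone twist diffeomorphisms}
Let $f\in\J$ have generating function $h$. Choose $K$ with $|\partial_1h|\leq K-1$ on $\B^+$, and put
$$a=\min_{\an_K}\partial_yF_1>0,\qquad b=\max_{\an_K}|\partial_yF_2|,\qquad C_0=\frac{1+a+b}{2a}.$$

\begin{The}\label{T1}
Let $\tilde f\in\J$ have generating function $\tilde h$. For every $\omega\in\Sy$ with $\pi(\omega)\in[\omega_0,\omega_1]$ and every $\xi\in\R$,
\begin{equation}\label{main1}
|P_{\omega,\tilde f}(\xi)-P_{\omega,f}(\xi)|\leq\frac12\Big(\sup_\B|\partial_1(\tilde h-h)|+\sup_\B|\partial_2(\tilde h-h)|\Big).
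\end{equation}
If $\|\tilde f-f\|_{C^0(\an_K)}\leq a$, then
\begin{equation}\label{main2}
|P_{\omega,\tilde f}(\xi)-P_{\omega,f}(\xi)|\leq C_0\|\tilde f-f\|_{C^0(\an_K)}.
\end{equation}
\end{The}

\begin{Rem}
\begin{enumerate}
\item No bound on the derivative or on the twist of $\tilde f$ is needed.
\item For every symbol $\omega$, the exponent $1$ and the constant $\frac12$ in \eqref{main1} are optimal; see Proposition \ref{sharp}.
\item Remark (3) after \cite[Theorem 4.1]{CC} asserts that \eqref{old} fails in general for $\omega\in\Q$, because $P_\omega$ may be discontinuous in $\omega$ there. The theorem shows that this discontinuity is no obstruction when $\omega$ is held fixed.
\end{enumerate}
\end{Rem}

\begin{Lem}\label{maptogen}
If $\eps=\|\tilde f-f\|_{C^0(\an_K)}\leq a$, then on $\B^+$ we have $|\partial_1(\tilde h-h)|\leq\eps/a$ and $|\partial_2(\tilde h-h)|\leq\eps+b\eps/a$. In particular $[\tilde h-h]_{\B^+}\leq2C_0\eps$.
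\end{Lem}
\begin{proof}
Let $(x,x')\in\B^+$, $y=-\partial_1h(x,x')$ and $\tilde y=-\partial_1\tilde h(x,x')$. Then $|y\pm\eps/a|\leq K$, and
$$\tilde F_1(x,y-\eps/a)\leq F_1(x,y)=x'\leq\tilde F_1(x,y+\eps/a).$$
Since $\tilde F_1(x,\cdot)$ is increasing and $\tilde F_1(x,\tilde y)=x'$, we get $|\tilde y-y|\leq\eps/a$. Hence $|\tilde F_2(x,\tilde y)-F_2(x,y)|\leq\eps+b\eps/a$. By \eqref{gen}, these are the two claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Proposition \ref{key}, with $\delta=[\tilde h-h]_\B$, gives \eqref{main1} for all rational symbols in $[\omega_0-1,\omega_1+1]$. The bound does not depend on the symbol, so Proposition \ref{Mather}, applied to $f$ and to $\tilde f$, extends it to $\omega\in\Sy^*$. Lemma \ref{maptogen} then gives \eqref{main2}.
\end{proof}

\subsection{The barrier function of two variables}
From now on a tilde marks the objects attached to $\tilde h$.

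\begin{The}\label{T2}
There is $C_1=C_1(\omega_0,\omega_1,f)$ with the following property. Let $\tilde f\in\J$ and $\eps=\|\tilde f-f\|_{C^0(\an_K)}\leq a$. Then for every $\omega\in\Sy^*$ with $\pi(\omega)\in[\omega_0,\omega_1]$ and all $c,x,x'\in\R$,
\begin{equation}\label{main3}
|\tilde c(\omega)-c(\omega)|\leq C_1\eps^{1/2},\qquad
|\tilde h_c^\infty(x,x')-h_{c(\omega)}^\infty(x,x')|\leq C_1\eps^{1/2}+8|c-c(\omega)|.
\end{equation}
\end{The}

\begin{Rem}
The choices $c=\tilde c(\omega)$ and $c=c(\omega)$ give $1/2$-H\"older continuity at fixed rotation symbol and at fixed cohomology class respectively.
\end{Rem}

We prove the theorem by approximating $c$-solutions with conjunctions of finite length. The first lemma is a finite-time form of the vertical ordering of weak KAM solutions \cite{AZ,Zh}.

\begin{Lem}\label{vertical}
Let $h$ be regular, and let $U_i$ be a $c_i$-solution, $i=1,2$.
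\begin{enumerate}
\item If $n\geq1$ and $l$ are integers with $n\alpha'(c_1)+2\leq l\leq n\alpha'(c_2)-2$, then for $0\leq x\leq x'\leq1$,
$$U_1(x')-U_1(x)\leq h^{*n}(0,x'+l)-h^{*n}(0,x+l)\leq U_2(x')-U_2(x).$$
\item If $c_1=c(\omega)$ for some $\omega\in\Sy^*$ and $c_2$ is arbitrary, then $|U_2-U_1|\leq|c_2-c_1|$ on $[0,1]$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) By (V3), $d(z)=h^{*n}(z,x'+l)-h^{*n}(z,x+l)$ is nonincreasing. Put $z_1=\Sigma_1^n(x+l)$ and $z_2=\Sigma_2^n(x'+l)$, where $\Sigma_i$ is attached to $U_i$. Lemma \ref{rot} gives $z_2\leq0\leq z_1$. We have $U_i(w)\leq U_i(z)+h^{*n}(z,w)+n\alpha(c_i)$, with equality for $z=\Sigma_i^n(w)$. Hence
$$U_1(x')-U_1(x)\leq d(z_1)\leq d(0)\leq d(z_2)\leq U_2(x')-U_2(x).$$

(2) For any two classes with $\alpha'(c_1)\neq\alpha'(c_2)$, part (1) with large $n$ shows that $U_2-U_1$ is monotone on $[0,1]$. Its values at the endpoints are $0$ and $c_2-c_1$, so the estimate holds for such classes. In the remaining case, the definition of $c(\omega)$ provides classes $c\to c_1$ with $\alpha'(c)\neq\alpha'(c_1)=\alpha'(c_2)$. Compare both $U_i$ with a $c$-solution and pass to the limit.
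\end{proof}

We say that $h$ satisfies $(\mathrm S_{\theta,\delta})$ if, for $(x,x')\in\B$ and $0\leq\eta\leq1$, both
$$h(x+\eta,x')+h(x-\eta,x')-2h(x,x')\quad\text{and}\quad h(x,x'+\eta)+h(x,x'-\eta)-2h(x,x')$$
are at most $\theta\eta^2+2\delta\eta$. The linear term allows for perturbations which are small only in $C^1$.

Let $\omega\in\Sy^*$ with $\pi(\omega)\in[\omega_0,\omega_1]$, and let $N\geq1$. Among the fractions with denominator at most $N$, let $r^-=p_1/q_1$ and $r^+=p_2/q_2$ be the consecutive ones with $r^-<\omega<r^+$ in $\Sy$. They lie in $[\omega_0-1,\omega_1+1]$, and by the elementary properties of Farey fractions,
$$p_2q_1-p_1q_2=1,\qquad N<q_1+q_2\leq2N.$$
Put $r_N=(p_1+p_2)/(q_1+q_2)$. For regular $h$, let $J_N$ be the closure of the interval $\{c:r^-<\alpha'(c)<r^+\}$. It contains $c(\omega)$.

The next lemma is a quantitative form of Mather's theorem \cite{M90} that $\alpha$ has no flat piece of irrational slope. It rests on the familiar fact that a small jump off a minimizing orbit has quadratic cost.

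\begin{Lem}\label{farey}
If $h$ is regular and satisfies $(\mathrm S_{\theta,\delta})$, then $|J_N|\leq8\theta/N+8\delta$.
\end{Lem}
\begin{proof}
Take $c<c'$ with $\alpha'(c),\alpha'(c')\in(r^-,r^+)$. Let $D$ and $\Sigma$ be attached to a $c$-solution.

\textbf{Step 1.} We claim that, for all $x$ and $0\leq\eta\leq1$,
\begin{equation}\label{jump}
D(\Sigma x-\eta,x)\leq2(\theta\eta^2+2\delta\eta).
\end{equation}
Indeed, $e(s)=D(\Sigma^2x,\Sigma x+s)+D(\Sigma x+s,x)$ is nonnegative and $e(0)=0$. It differs by a constant from the same expression with $h$ in place of $D$. By Lemma \ref{rot}, the pairs $(\Sigma^2x,\Sigma x)$ and $(\Sigma x,x)$ lie in $\B$. So $e(\eta)+e(-\eta)$ is bounded by the right side of \eqref{jump}, and the claim follows.

\textbf{Step 2.} Put $n=\lceil q_2/q_1\rceil$, $q_0=q_2-(n-1)q_1\geq1$ and $p_0=p_2-(n-1)p_1$. Then $p_0q_1-p_1q_0=1$. Define
$$\varphi=\Sigma^{q_1}+p_1,\qquad\psi=\Sigma^{q_0}+p_0,\qquad\eta=\frac1{nq_1}\leq\frac1{\max(q_1,q_2)}\leq\frac2N.$$
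By Lemma \ref{rot}, $\varphi(x)<x$ for all $x$. Hence $\psi^{q_1}(0)=\varphi^{q_0}(0)+1<1$, and some point $z$ of the $\psi$-orbit of $0$ satisfies $\psi(z)\leq z+1/q_1$. The nondecreasing map
$$\Psi=(\varphi-\eta)^{n-1}\circ(\psi-\eta)$$
therefore satisfies $\Psi(z)\leq z+1/q_1-n\eta=z$. So $\Psi^j(z)\leq z$ for all $j\geq1$.

The map $\Psi-p_2$ is a composition of $q_2$ maps, of which $n$ are $\Sigma-\eta$ and the others are $\Sigma$. Apply this composition $j$ times to $z$ and list the successive points in reverse order. We obtain a segment of $jq_2$ steps which starts at a point $\leq z-jp_2$ and ends at $z$. By \eqref{jump}, the sum of $D$ along it is at most
$$2jn(\theta\eta^2+2\delta\eta)\leq\frac j{q_1}\Big(\frac{4\theta}N+4\delta\Big).$$

\textbf{Step 3.} Insert this segment in \eqref{dual}, divide by $jq_2$, and let $j\to\infty$. We get
$$\int_c^{c'}\big(r^+-\alpha'(s)\big)\,ds\leq\frac1{q_1q_2}\Big(\frac{4\theta}N+4\delta\Big).$$
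The same argument for $h(-x,-x')$ and the classes $-c'<-c$ gives the same bound for $\int_c^{c'}(\alpha'(s)-r^-)\,ds$. The two integrals add up to $(c'-c)/(q_1q_2)$, which proves the lemma.
\end{proof}

\begin{Lem}\label{twopoint}
Let $\theta,\delta>0$. Let $h,\tilde h$ be regular and $\delta$-close, and let both satisfy $(\mathrm S_{\theta,\delta})$. Put $E=21(\sqrt{\theta\delta}+\delta)$. Then for $\omega$ as above and every $c\in\R$,
$$|\tilde c(\omega)-c(\omega)|\leq E,\qquad\sup|\tilde h_c^\infty-h_{c(\omega)}^\infty|\leq16E+8|c-c(\omega)|.$$
\end{Lem}
\begin{proof}
Let $N=\lceil\sqrt{\theta/\delta}\,\rceil$, and write $r_N=p/q$. Put $k=3N$, $n=kq$, and
$$V(x)=h^{*n}(0,x+kp)-h^{*n}(0,kp)=Q_h(0,x)-Q_h(0,0),\qquad0\leq x\leq1.$$
Since $|r_N-r^\pm|\geq1/(Nq)>2/n$, there are $c_1,c_2\in J_N$ with $\alpha'(c_1)=r_N-2/n$ and $\alpha'(c_2)=r_N+2/n$. Let $U_1,U_2$ be corresponding solutions, and let $U$ be a $c(\omega)$-solution. Lemma \ref{vertical} gives $U_1\leq V\leq U_2$ and $|U-U_i|\leq|J_N|$ on $[0,1]$. Thus $|U-V|\leq|J_N|$ there. Likewise $|\tilde U-\tilde V|\leq|\tilde J_N|$ for a $\tilde c(\omega)$-solution $\tilde U$ of $\tilde h$.

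Proposition \ref{key} gives $|\tilde V-V|\leq(k+q)\delta\leq5N\delta$. Together with Lemma \ref{farey}, this yields
$$|\tilde U-U|\leq16\theta/N+16\delta+5N\delta\leq E\quad\text{on }[0,1].$$
At $x=1$ this is the first claim.

Put $E'=2E+|c-c(\omega)|$. By Lemma \ref{vertical}(2) for $\tilde h$, every $c$-solution of $\tilde h$ is within $E+|c-\tilde c(\omega)|\leq E'$ of every $c(\omega)$-solution of $h$ on $[0,1]$. Apply this to the solutions defined by the two barriers. For $\Delta=\tilde h_c^\infty-h_{c(\omega)}^\infty$ we obtain
$$|\Delta(x,x')-\Delta(x,0)|\leq2E'\quad\text{for all }x,x'.$$
The hypotheses also hold for $h^\vee$ and $\tilde h^\vee$, with the factors in Definition \ref{close} reflected and taken in reverse order. Hence $|\Delta(x,x')-\Delta(0,x')|\leq2E'$ as well. It follows that $|\Delta-\Delta(0,0)|\leq4E'$. Both barriers have minimum $0$ on the diagonal, so $\Delta$ takes a value $\geq0$ and a value $\leq0$. Therefore $|\Delta|\leq8E'$.
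\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\theta>0$ be an upper bound for $\partial_{11}h$ and $\partial_{22}h$ on $\B^+$, and let $\delta>2C_0\eps$. By Lemma \ref{maptogen}, $h$ and $\tilde h$ are $\delta$-close and both satisfy $(\mathrm S_{\theta,\delta})$. Apply Lemma \ref{twopoint}, let $\delta\to2C_0\eps$, and use $\eps\leq\sqrt{a\eps}$.
\end{proof}

\subsection{Lagrangians with one and a half degrees of freedom}
A Tonelli Lagrangian is a $C^2$ function $L(x,v,t)$ on $T\s\times\s$ which satisfies $L_{vv}>0$, is superlinear in $v$, and has a complete Euler--Lagrange flow. Its time-1 action
$$h(x,x')=\min\Big\{\int_0^1L(\gamma,\dot\gamma,t)\,dt:\ \gamma:[0,1]\to\R,\ \gamma(0)=x,\ \gamma(1)=x'\Big\}$$
is a regular variational principle; (V3) follows by taking the maximum and the minimum of two curves. The function $h_c^\infty$ is the barrier introduced in \cite{M93}.

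We use the following standard facts, valid on any time interval \cite{M91,Be}. Minimizers exist and are extremals. The minimal action is locally Lipschitz in $(x,x')$. Where it is differentiable, its gradient is $(-y,y')$, with $y$ and $y'$ the initial and final momenta of a minimizer.

\begin{The}\label{T3}
Let $L$ be a Tonelli Lagrangian. There are positive constants $K,\eps_0,C_1$, depending only on $L,\omega_0,\omega_1$, with the following property. Let $\tilde L$ be a Tonelli Lagrangian with $\eps=\|\tilde L-L\|_{C^1(\an_K\times\s)}\leq\eps_0$. Then for every $\omega\in\Sy^*$ with $\pi(\omega)\in[\omega_0,\omega_1]$ and every $x$,
$$|\tilde h_{\tilde c(\omega)}^\infty(x,x)-h_{c(\omega)}^\infty(x,x)|\leq C_1\eps.$$
Moreover, the estimates \eqref{main3} hold.
\end{The}

\begin{Rem}
In \cite[Theorem 4.9]{CC} the bound is $C\|\tilde L-L\|_{C^2}^{1/3}$, and the time-1 map of $L$ is assumed to be a monotone twist map.
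\end{Rem}

For twist maps, Mather showed that $h_{c(\omega)}^\infty(x,x)=P_\omega(x)$ \cite[\S7]{M93}. We need the following version of this fact, and prove it by his device of cutting at a short gap.

\begin{Lem}\label{limit}
If $h$ is regular and satisfies $(\mathrm S_{\theta,0})$, then $P_{r_N,h}(\xi)\to h_{c(\omega)}^\infty(\xi,\xi)$ as $N\to\infty$.
\end{Lem}
\begin{proof}
Write $c=c(\omega)$ and $r_N=p/q$, so that $q>N$. Choose $c_N$ with $\alpha'(c_N)=r_N$. Lemma \ref{farey} gives $c_N\to c$. Let $D_N,\Sigma_N$ be attached to a $c_N$-solution, and $D$ to a $c$-solution. By Lemma \ref{vertical}(2), $D_N\to D$ uniformly on $\B$. By Lemma \ref{twopoint} with $\tilde h=h$ and $\delta\to0$, we also have $h_{c_N}^\infty\to h_c^\infty$.

The orbits of $\Sigma_N^q+p$ are monotone, and they are bounded by Lemma \ref{rot}. By continuity, the limit $z$ of such an orbit satisfies $D_N^{*q}(z,z+p)=0$. Since $D_N\geq0$, we obtain
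\begin{equation}\label{PD}
P_{r_N,h}(\xi)=D_N^{*q}(\xi,\xi+p)=h^{*q}(\xi,\xi+p)-c_Np+q\alpha(c_N).
\end{equation}
Replacing $c_N$ by $c$ changes the last expression by at most $q|r_N-\pi(\omega)|\,|c_N-c|\leq|c_N-c|$. Hence $\liminf P_{r_N,h}(\xi)\geq h_c^\infty(\xi,\xi)$.

For the opposite inequality, take the family $x^j$ of Lemma \ref{family} for $h$ and $p/q$, on a strip so wide that the $x^j$ are unconstrained minimizers. By \eqref{PD}, $D_N(x_i^j,x_{i+1}^j)=0$ for all $i,j$. Fix $j$ with $x_0^j\leq\xi\leq x_0^{j+1}$.

Choose a segment of at least $2q$ steps from $\xi$ to a point of $\xi+\Z$, along which the sum of $D_N$ is at most $h_{c_N}^\infty(\xi,\xi)+1/N$. Let $(y_0,\dots,y_q)$ be its initial part. Let $(w_0,\dots,w_q)$ be its final part, shifted by an integer so that $w_q=\xi+p$. Replace $y$ by $(y\vee x^j)\wedge x^{j+1}$, and do the same for $w$. This keeps $y_0$ and $w_q$. It increases no term $D_N$, because $D_N$ is nonnegative, satisfies (V3), and vanishes along $x^j$ and $x^{j+1}$.

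By \eqref{gaps} there is $i\in\{1,\dots,q\}$ with $|w_i-y_i|\leq1/q$. Testing \eqref{PD} with the segment $(y_0,\dots,y_{i-1},w_i,\dots,w_q)$ gives
$$P_{r_N,h}(\xi)\leq h_{c_N}^\infty(\xi,\xi)+1/N+D_N(y_{i-1},w_i)-D_N(y_{i-1},y_i).$$
Both pairs lie in $\B$ by \eqref{steps}, and $D$ is uniformly continuous there. So the last difference tends to $0$, and $\limsup P_{r_N,h}(\xi)\leq h_c^\infty(\xi,\xi)$.
\end{proof}

\begin{Lem}\label{lag}
There are $K,\eps_0,\theta,C>0$, depending only on $L,\omega_0,\omega_1$, such that the following holds when $\eps=\|\tilde L-L\|_{C^1(\an_K\times\s)}\leq\eps_0$. The actions $h,\tilde h$ are $C\eps$-close, $h$ satisfies $(\mathrm S_{\theta,0})$, and $\tilde h$ satisfies $(\mathrm S_{\theta,C\eps})$.
\end{Lem}
\begin{proof}
\textbf{Step 1.} Let $H$ be the Hamiltonian of $L$, which is $C^2$, and let $\phi^{s,t}$ be its lifted flow. For $R>0$, let $\kappa(R)-1$ be the largest speed reached within time $1$, forward or backward, by the $L$-extremals with initial speed at most $R+1$.

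Suppose $K\geq\kappa(R)$. Let $\gamma$ be an $\tilde L$-extremal with $|\dot\gamma(s)|\leq R$, and put $y=\tilde L_v(\gamma,\dot\gamma,t)$. As long as $|\dot\gamma|\leq\kappa(R)$, we have $y=L_v+O(\eps)$ and $\dot y=L_x+O(\eps)$. Hence
$$\dot\gamma=H_y(\gamma,y,t)+O(\eps),\qquad\dot y=-H_x(\gamma,y,t)+O(\eps).$$
Gronwall's inequality gives
\begin{equation}\label{gronwall}
|(\gamma(t),y(t))-\phi^{s,t}(\gamma(s),y(s))|=O(\eps),\qquad|t-s|\leq1,
\end{equation}
and so $|\dot\gamma(t)|\leq\kappa(R)-1+O(\eps)$. For small $\eps_0$, a continuity argument shows that \eqref{gronwall} and the bound $|\dot\gamma|\leq\kappa(R)$ hold on the whole interval $|t-s|\leq1$. The same is true for $L$-extremals.

\textbf{Step 2.} Let $R_0=\max_\B|x'-x|$, $R_1=\kappa(R_0)$, $K=\kappa(R_1)$ and $Y=1+\max_{|v|\leq K}|L_v|$. By the variational equation, the $y$-derivative of the first component of $\phi^{s,s+\tau}$ is $\tau(H_{yy}+o(1))$ as $\tau\to0$, uniformly for $|y|\leq Y$. Fix $m$ such that, for $\tau=1/m$, this derivative has a positive lower bound on $|y|\leq Y$.

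Let $h_i,\tilde h_i$ be the minimal actions over $[i/m,(i+1)/m]$, and let $S=\{|x'-x|\leq R_1/m\}$. By the mean value theorem and Step 1, minimizers over $[0,1]$ with endpoints in $\B$ have speed at most $R_1$. This gives (2) and (3) of Definition \ref{close}.

In the same way, minimizers for $h_i$ and $\tilde h_i$ with endpoints in $S$ have speed at most $K$. Their momenta are therefore at most $Y$ in absolute value. Let $(x,x')\in S$ be a point where $h_i$ and $\tilde h_i$ are differentiable, with gradients $(-y,y')$ and $(-\tilde y,\tilde y')$. For $\phi=\phi^{i/m,(i+1)/m}$, \eqref{gronwall} gives
$$\phi(x,y)=(x',y'),\qquad\phi(x,\tilde y)=(x',\tilde y')+O(\eps).$$
By the choice of $m$, the first components give $\tilde y-y=O(\eps)$. The second components then give $\tilde y'-y'=O(\eps)$. Since $\tilde h_i-h_i$ is locally Lipschitz and $S$ is convex, $[\tilde h_i-h_i]_S=O(\eps)$. This gives (1) of Definition \ref{close}.

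\textbf{Step 3.} Let $\gamma$ be an $\tilde L$-minimizer over $[0,1]$ with endpoints in $\B$, and let $0\leq\eta\leq1$. The curves $\gamma\pm\eta t$ and $\gamma\pm\eta(1-t)$ have speed at most $R_1+1\leq K$. Using them as competitors, we bound the second differences of $\tilde h$ by $\theta\eta^2+4\eps\eta$, where $\theta=4\|L\|_{C^2(\an_K\times\s)}$. The case $\tilde L=L$ gives the claim for $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Lemmas \ref{lag} and \ref{twopoint} give \eqref{main3}. Lemma \ref{lag} and Proposition \ref{key} give $|P_{r_N,\tilde h}-P_{r_N,h}|\leq C\eps/2$ for all $N$. Applying Lemma \ref{lag} with $\tilde L$ in the role of $L$, we see that $\tilde h$ satisfies $(\mathrm S_{\tilde\theta,0})$ for some $\tilde\theta$. So Lemma \ref{limit} applies to both $h$ and $\tilde h$, and we may let $N\to\infty$.
\end{proof}

\subsection{Optimality}
For a smooth $1$-periodic function $V$, write $h+V$ for $h(x,x')+V(x')$. If $h$ generates $f\in\J$, then $h+V$ generates the map in $\J$ with lift $(F_1,F_2+V'(F_1))$. Thus $h+tV$ corresponds to a perturbation of size $O(t)$ in each norm $C^r(\an_K)$ for which $f$ is $C^r$.

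\begin{Pro}\label{sharp}
Let $f\in\J$, $\omega\in\Sy$ and $\xi\notin\A_{\omega,h}$. If $V\geq0$ vanishes on $\A_{\omega,h}$, then
$$P_{\omega,h+V}(\xi)\geq P_{\omega,h}(\xi)+V(\xi).$$
Hence the linear rate in \eqref{main2} cannot be improved at any $(f,\omega)$ with $P_{\omega,f}\not\equiv0$. For each $\omega$, the constant $\frac12$ in \eqref{main1} is the best possible.
\end{Pro}
\begin{proof}
Put $\tilde h=h+V$. The configurations in $\M_{\omega,h}$ take their values in $\A_{\omega,h}$, so they remain minimal for $\tilde h$. Let $x^\pm$ and $\tilde x^\pm$ be the neighbours of $\xi$ in $\M_{\omega,h}$ and $\M_{\omega,\tilde h}$. Let $y$ realize $P_{\omega,\tilde h}(\xi)$. If $\xi\in\A_{\omega,\tilde h}$, take for $\tilde x^\pm$ and $y$ the minimal configuration through $\xi$. By the total order, $x^-\leq\tilde x^-\leq y\leq\tilde x^+\leq x^+$.

The configurations $x^-$ and $\tilde x^-$ are $\tilde h$-minimal. They are either both periodic or asymptotic to each other at both ends. So the difference of their $\tilde h$-actions over $I$ is zero, and
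$$P_{\omega,\tilde h}(\xi)=\sum_I\big(h(y_i,y_{i+1})-h(x_i^-,x_{i+1}^-)\big)+\sum_IV(y_{i+1})\geq P_{\omega,h}(\xi)+V(\xi).$$
Applying this to $tV$ with $V(\xi)>0$ proves the claim about the rate.

Now take $h=\frac12(x'-x)^2+\lambda\sin^2\pi x'$ and $x\in\M_{\omega,h}$. Since $|x_{i+1}-2x_i+x_{i-1}|\leq2$, moving $x_i$ to the nearest integer raises the quadratic part of the action by at most $5/4$. Hence $\lambda\sin^2\pi x_i\leq5/4$. For large $\lambda$, the set $\A_{\omega,h}$ therefore lies in an arbitrarily small neighbourhood of $\Z$. We can then choose $V$ as above with $|V'|\leq1$ and $V(\frac12)$ arbitrarily close to $\frac12$.
\end{proof}

\begin{Pro}
Both exponents $1/2$ in \eqref{main3} are optimal, even for analytic perturbations of an integrable map. At a class interior to a flat piece of $\alpha$, the function $h_c^\infty$ can be discontinuous in $f$.
\end{Pro}
\begin{proof}
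For $h=\frac12(x'-x)^2$ we have $\alpha(c)=c^2/2$, $c(0+)=0$ and $h_c^\infty\equiv0$. Let $\tilde h=h+n^{-2}\sin^2\pi x'$ with an integer $n\geq7$. This is a perturbation of size $O(n^{-2})$. Let $\Phi$ be a primitive of $n^{-1}\sin^2\pi x$. By Taylor's formula,
\begin{equation}\label{sub}
|\Phi(x')-\Phi(x)|\leq\frac{|x'-x|}n\sin^2\pi x'+\frac\pi{2n}(x'-x)^2\leq\tilde h(x,x').
\end{equation}
Since $\Phi(x+1)=\Phi(x)+\frac1{2n}$, this gives $\tilde\alpha\leq0$ on $[-\frac1{2n},\frac1{2n}]$. Also $\tilde\alpha\geq-\tilde h(0,0)=0$ everywhere. So $\tilde c=\tilde c(0+)$ satisfies $\tilde c\geq\frac1{2n}$ and $\tilde\alpha(\tilde c)=0$.

A segment which waits at $0$ and then moves to $x>0$ in $n$ equal steps has action at most $11x^2/n$. Taking $x=1/44$, we get
$$\tilde h_{\tilde c}^\infty(0,x)\leq\frac{11x^2}n-\frac x{2n}=-\frac1{176n}.$$
This proves optimality at fixed symbol. At the fixed class $c=0$, long segments of bounded action come arbitrarily close to $\Z$. So \eqref{sub} gives $\tilde h_0^\infty(\frac12,\frac12)\geq\frac1{2n}$.

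For the last claim, take $h=\frac12(x'-x)^2+\sin^22\pi x'$ and $\tilde h=h+t\sin^2\pi x'$ with $t>0$. Then $\alpha(0)=\tilde\alpha(0)=0$ and $h_0^\infty(\frac12,\frac12)=0$. A long segment from $\frac12$ with bounded $\tilde h$-action must come within $\frac18$ of $\Z$. So it has a step of length at least $\frac18$, or a point at distance at least $\frac18$ from $\frac12\Z$. Thus $\tilde h_0^\infty(\frac12,\frac12)\geq\frac1{128}$ for all $t>0$. By Theorem \ref{T2}, the class $0$ must be interior to a flat piece of $\alpha$.
\end{proof}

\section{Application}
For irrational $\omega$, a map $f\in\J$ has a homotopically non-trivial invariant circle of rotation number $\omega$ if and only if $P_{\omega,f}\equiv0$ \cite{M87}. The absence of such a circle is an open property \cite{MR,CC}. Theorem \ref{T1} shows that it persists in a $C^0$ neighbourhood whose radius is linear in the height of the barrier. The estimate \eqref{old} gives a $C^1$ neighbourhood whose radius is cubic in that height.

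\begin{The}
Let $f,K,a,C_0$ be as in Theorem \ref{T1}, and let $\omega\in[\omega_0,\omega_1]$ be irrational. If $\tilde f\in\J$ has a homotopically non-trivial invariant circle of rotation number $\omega$, then
$$\|\tilde f-f\|_{C^0(\an_K)}\geq\min\Big\{a,\ C_0^{-1}\max_\xi P_{\omega,f}(\xi)\Big\}.$$
\end{The}
\begin{proof}
If the left side is at most $a$, apply \eqref{main2} with $P_{\omega,\tilde f}\equiv0$.
\end{proof}

\begin{Rem}
For the standard family $h_\lambda=\frac12(x'-x)^2+\frac\lambda{4\pi^2}\cos2\pi x'$, \eqref{main1} reads
$$|P_{\omega,h_\lambda}(\xi)-P_{\omega,h_{\lambda'}}(\xi)|\leq\frac{|\lambda-\lambda'|}{4\pi}$$
for all $\lambda,\lambda',\omega$ and $\xi$. In particular, the barrier grows at most linearly in the parameter after an invariant circle of irrational rotation number breaks up.
\end{Rem}

\end{document}
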